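# Quantum symmetry groups of inductive limits, by generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skalski and Sołtan proved that the quantum symmetry group of an inductive limit of tracial C\*-algebras with orthogonal filtrations is the projective limit of the quantum symmetry groups of the terms. We give a short proof from the definitions. A quantum symmetry group has an explicit presentation in which each relation involves at most three members of the filtration. The presentation for the limit is therefore the union of the presentations for the terms. The argument also proves that quantum symmetry groups exist, and it needs no trace.

## 1. The theorem

All C\*-algebras and \*-homomorphisms are unital. We write $\otimes$ for the spatial tensor product, $\odot$ for the algebraic one, and $[X]$ for the closed linear span of $X$.

A *compact quantum group* $\mathbb H$ is a C\*-algebra $B=C(\mathbb H)$ with a coassociative \*-homomorphism $\Delta:B\to B\otimes B$ satisfying the cancellation laws
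$$[\Delta(B)(1\otimes B)]=[\Delta(B)(B\otimes 1)]=B\otimes B.$$
A *morphism* $\mathbb H\to\mathbb G$ is a \*-homomorphism $C(\mathbb G)\to C(\mathbb H)$ intertwining the coproducts. The *projective limit* of a system $(\mathbb G_n)$ is the C\*-inductive limit of the $C(\mathbb G_n)$, with the coproduct for which the canonical maps are morphisms.

A *filtered algebra* $(A,\omega,\mathcal V)$ is a C\*-algebra $A$ with a state $\omega$ and a family $\mathcal V$ of finite-dimensional subspaces. The family contains $\mathbb C1$, its members are pairwise orthogonal for $\langle a,b\rangle=\omega(a^*b)$, and they span a dense \*-subalgebra $\mathcal A$. In [BS, SS] the state is required to be faithful. We require only the weaker condition

> **(F)** $\omega$ is faithful on $\mathcal A$, and its GNS representation is faithful on $A$.

For any C\*-algebra $B$, call a \*-homomorphism $\beta:A\to A\otimes B$ *admissible* if $\beta(V)\subset V\odot B$ for all $V\in\mathcal V$ and the Podleś condition $[\beta(A)(1\otimes B)]=A\otimes B$ holds. A (filtration-preserving) *action* of $\mathbb H$ is an admissible map $\beta:A\to A\otimes C(\mathbb H)$ with $(\beta\otimes\mathrm{id})\beta=(\mathrm{id}\otimes\Delta)\beta$.

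The *quantum symmetry group* is a compact quantum group $\mathbb G$ with an action $\alpha$ such that every action of every $\mathbb H$ equals $(\mathrm{id}\otimes\gamma)\alpha$ for a unique morphism $\gamma:C(\mathbb G)\to C(\mathbb H)$. This determines $(\mathbb G,\alpha)$ up to isomorphism.

An *inductive system* is a directed family of filtered algebras $(A_n,\omega_n,\mathcal V_n)$ with compatible, injective, state-preserving \*-homomorphisms that carry each member of $\mathcal V_n$ onto a member of $\mathcal V_m$ for $n\le m$. We treat these maps as inclusions. The limit is
$$A=\overline{\bigcup_n A_n},\qquad \omega|_{A_n}=\omega_n,\qquad \mathcal V=\bigcup_n\mathcal V_n .$$
It again satisfies (F). Indeed, $\mathcal A=\bigcup_n\mathcal A_n$, and the GNS representation of $\omega$ is isometric on each $A_n$, since its restriction contains the GNS representation of $\omega_n$.

**Theorem.** *For every inductive system, the quantum symmetry groups $(\mathbb G_n,\alpha_n)$ of the terms and $(\mathbb G,\alpha)$ of the limit exist. There are unique morphisms $\pi_{n,m}:C(\mathbb G_n)\to C(\mathbb G_m)$ and $\pi_n:C(\mathbb G_n)\to C(\mathbb G)$ with*
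$$(\mathrm{id}\otimes\pi_{n,m})\alpha_n=\alpha_m|_{A_n},\qquad (\mathrm{id}\otimes\pi_n)\alpha_n=\alpha|_{A_n}. \tag{1}$$
*With respect to these morphisms, $\mathbb G=\varprojlim\mathbb G_n$.*

The main theorem of Skalski and Sołtan [SS, Theorem 3.4] is the case of a sequence in which every $\omega_n$ is a faithful trace.

## 2. Previous work and what is new

A version of the theorem for spectral triples is due to Bhowmick, Goswami and Skalski [BGS, Theorem 1.2], with a hypothesis corrected in [SS]. For orthogonal filtrations, the only proof I know is that of [SS]. It rests on two earlier results:

- Wang's construction of projective limits of compact quantum groups [W1].
- The existence theorem of Banica and Skalski [BS, Theorem 2.7], which Thibault de Chanvalon extended to Hilbert modules [T]. Its six-step proof divides a free product of universal unitary quantum group algebras by an ideal defined using all finite sequences of actions.

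That ideal is not explicit, so the proof in [SS] is indirect. It restricts actions to obtain connecting morphisms, forms the limit quantum group, and constructs a limit action in a separate proposition. It then restricts and reassembles an arbitrary action to verify universality.

**What is new** is a proof by explicit presentation. One lemma and one proposition establish the presentation, and the theorem is read off from it. No limit coproduct or limit action has to be constructed, and no restricted map has to be checked to be an action. The proof uses neither of the two results above, nor any other theorem about quantum groups. It also covers non-tracial states and arbitrary directed sets.

The ingredients have clear precedents. The relations are a block-diagonal version of Banica's presentation [Ba, Theorem 1.1] of Wang's quantum automorphism group [W2] of a finite-dimensional tracial algebra. Unitary implementation of state-preserving actions is standard, and the unitarity of the blocks appears in [BS, §2] and [T, §3]. The derivation of cancellation from unitary matrices is the usual one [MV, §3]. Everything needed is proved below.

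## 3. The proof

Let $(A,\omega,\mathcal V)$ be a filtered algebra. Choose an orthonormal basis in each $V\in\mathcal V$. Together these form a basis $(e_i)_{i\in I}$ of $\mathcal A$, and
$$e_ie_j=\sum_k c_{ij}^k\,e_k,\qquad c_{ij}^k=\omega(e_k^*e_ie_j).$$
Write $i\sim j$ if $e_i$ and $e_j$ lie in the same member of $\mathcal V$. A matrix $u=(u_{ij})_{i,j\in I}$ over a C\*-algebra $B$ is *block diagonal* if $u_{ij}=0$ for $i\not\sim j$. The formula
$$\beta(e_j)=\sum_i e_i\otimes u_{ij} \tag{2}$$
matches such matrices with the linear maps $\beta:\mathcal A\to\mathcal A\odot B$ that send each $V$ into $V\odot B$. Consider two conditions on a block-diagonal matrix:

> **(U)** Every block of $u$ is unitary.
>
> **(M)** $\displaystyle\sum_{p\sim i,\ q\sim j}c_{pq}^r\,u_{pi}u_{qj}=\sum_{k\sim r}c_{ij}^k\,u_{rk}$ for all $i,j,r\in I$.

The two sides of (M) are the coefficients of $e_r$ in $\beta(e_i)\beta(e_j)$ and in $\beta(e_ie_j)$. Thus (M) says that $\beta$ is multiplicative.

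**Lemma.** *Formula (2) is a bijection between admissible maps $A\to A\otimes B$ and solutions of* (U), (M) *in $B$.*

*Proof.* Represent $A$ on its GNS space $H$, with cyclic vector $\Omega$, and represent $B$ faithfully on $K$. By (F), $A\otimes B$ acts faithfully on $H\otimes K$. Through the orthonormal basis $(e_i\Omega)$, the matrix $u$ acts on $\mathcal A\Omega\odot K$, and (2) becomes
$$u(a\Omega\otimes\xi)=\beta(a)(\Omega\otimes\xi)\qquad(a\in\mathcal A,\ \xi\in K).$$

Suppose (U) and (M) hold. Then $u$ is a unitary on $H\otimes K$, and for $a,a'\in\mathcal A$,
$$u(a\otimes1)(a'\Omega\otimes\xi)=\beta(aa')(\Omega\otimes\xi)=\beta(a)\,u(a'\Omega\otimes\xi).$$
So $\beta(a)=u(a\otimes 1)u^*$, and $\beta$ extends uniquely to a unital \*-homomorphism $A\to A\otimes B$. The Podleś condition holds because $\sum_j\beta(e_j)(1\otimes u_{ij}^*)=e_i\otimes1$.

Conversely, let $\beta$ be admissible. Then (M) holds. Since $\omega$ vanishes on every $V\ne\mathbb C1$, we have $(\omega\otimes\mathrm{id})\beta(a)=\omega(a)1$ on $\mathcal A$. Taking $a=e_i^*e_j$ gives $\sum_k u_{ki}^*u_{kj}=\delta_{ij}$, so $u$ is an isometry of $H\otimes K$. Its range contains the vectors
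$$u(a\Omega\otimes b\xi)=\beta(a)(1\otimes b)(\Omega\otimes\xi)\qquad(a\in\mathcal A,\ b\in B,\ \xi\in K),$$
which span a dense subspace by the Podleś condition. Hence $u$ is unitary, and so is each of its blocks. ∎

Let $Q$ be the universal C\*-algebra generated by elements $u_{ij}$, $i\sim j$, subject to (U) and (M). It exists because (U) bounds the generators by $1$. It is non-zero because the identity matrix is a solution. Let $\alpha:A\to A\otimes Q$ be the admissible map given by the Lemma.

**Proposition.** *With the coproduct*
$$\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}, \tag{3}$$
*the pair $(Q,\alpha)$ is the quantum symmetry group of $(A,\omega,\mathcal V)$.*

*Proof. Coproduct.* The right side of (3) is the matrix of the multiplicative map $(\alpha\otimes\mathrm{id})\alpha$, so it satisfies (M). It is the product of the matrices $(u_{ij}\otimes1)$ and $(1\otimes u_{ij})$, so it satisfies (U). Hence $\Delta$ exists and $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$. Coassociativity is immediate on generators.

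*Cancellation.* By (2),
$$u_{ij}^*=(\omega\otimes\mathrm{id})\big(\alpha(e_j^*)(e_i\otimes1)\big).$$
Since $e_j^*\in\mathcal A$, this is a linear combination of entries of $u$. So the monomials in the $u_{ij}$, without adjoints, span a dense subspace of $Q$. If $w,w'$ are finite unitary matrices satisfying (3), then so is their tensor product $(w_{ij}w'_{kl})_{(i,k),(j,l)}$. Each monomial is therefore an entry $w_{ij}$ of such a matrix, and
$$w_{ij}\otimes1=\sum_k\Delta(w_{ik})(1\otimes w_{jk}^*),\qquad 1\otimes w_{ij}=\sum_k(w_{ki}^*\otimes1)\Delta(w_{kj}).$$
Thus $[\Delta(Q)(1\otimes Q)]=Q\otimes Q=[(Q\otimes1)\Delta(Q)]$. Taking adjoints in the second equality gives the remaining cancellation law.

*Universality.* Let $\beta$ be an action of $\mathbb H$, with matrix $v$. By the Lemma, $\beta=(\mathrm{id}\otimes\gamma)\alpha$ for a unique \*-homomorphism $\gamma:Q\to C(\mathbb H)$, namely $u_{ij}\mapsto v_{ij}$. The action equation reads $\Delta(v_{ij})=\sum_k v_{ik}\otimes v_{kj}$, which says that $\gamma$ is a morphism. ∎

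**Proof of the Theorem.** Choose one orthonormal basis in each $V\in\mathcal V=\bigcup_n\mathcal V_n$, and use it at every stage. A relation (U) depends on one member of $\mathcal V$, and a relation (M) depends on at most three. These members belong to some $\mathcal V_n$, and the relation is then the same for $A_n$ as for $A$. So the presentation of $C(\mathbb G)$ is the increasing union of the presentations of the $C(\mathbb G_n)$.

Consequently $u_{ij}\mapsto u_{ij}$ defines compatible \*-homomorphisms $\pi_{n,m}$ and $\pi_n$, and a \*-homomorphism out of $C(\mathbb G)$ is the same as a compatible family of \*-homomorphisms out of the $C(\mathbb G_n)$. That is, $C(\mathbb G)=\varinjlim C(\mathbb G_n)$. The maps $\pi_{n,m}$ and $\pi_n$ are morphisms by (3), and by (2) they are the unique ones satisfying (1). ∎

## 4. Remarks on the hypotheses

These remarks compare our setting with that of [BS, SS]. The proof does not use them.

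**Traces.** If the $\omega_n$ are traces, then so is $\omega$, and (F) makes $\omega$ faithful on all of $A$. Indeed, if $\omega(a^*a)=0$, then for every $b\in A$,
$$\|ab\Omega\|^2=\omega(abb^*a^*)\le\|b\|^2\omega(aa^*)=0,$$
so $a=0$. In the tracial case our limit is therefore an orthogonal filtration in exactly the sense of [SS].

Securing this faithfulness is the only role of the trace in [SS], and without a trace it can fail. Take $A=\mathcal K(\ell^2)+\mathbb C1$ and $A_n=M_n+\mathbb C1$, filtered by $A_0=\mathbb C1$ and the spaces $A_k\ominus A_{k-1}$. Let $\omega$ be given by a density operator whose kernel is spanned by a vector $\eta$ of infinite support. The positive elements killed by $\omega$ are the non-negative multiples of the projection onto $\mathbb C\eta$. This projection lies in $A$ but in no $A_n$. So every $\omega_n$ is faithful and $\omega$ is not, yet the Theorem applies.

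**Connecting maps.** In [SS, §3], preservation of the states and injectivity are recorded as consequences of the condition on the filtrations, and both are used. They do follow when distinct members of $\mathcal V_n$ have distinct images: then $\omega_n$ and the pullback of $\omega_m$ both vanish on every $V\neq\mathbb C1$, so they agree, and faithfulness gives injectivity. Some such proviso is needed, as a character $\mathbb C^2\to\mathbb C$ shows. This is why we included both properties in the definition.

**Completions.** In [BS], morphisms are defined on the Hopf \*-algebra $\operatorname{Pol}(\mathbb G)$ of coefficients of finite-dimensional unitary representations, or equivalently on its enveloping C\*-algebra. This yields the same quantum symmetry group. The algebra generated by the $u_{ij}$ is dense and is spanned by the coefficients of a family of unitary representations, so it equals $\operatorname{Pol}(\mathbb G)$ by the orthogonality relations. Its enveloping C\*-algebra is $Q$, since each of its \*-representations gives a solution of (U) and (M). Finally, the matrix of any action of $\mathbb H$ has entries in $\operatorname{Pol}(\mathbb H)$, so the universality argument applies unchanged.

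## References

[Ba] T. Banica, *Symmetries of a generic coaction*, Math. Ann. 314 (1999), 763–780. arXiv:math/9811060.

[BS] T. Banica and A. Skalski, *Quantum symmetry groups of C\*-algebras equipped with orthogonal filtrations*, Proc. Lond. Math. Soc. 106 (2013), 980–1004. arXiv:1109.6184.

[BGS] J. Bhowmick, D. Goswami and A. Skalski, *Quantum isometry groups of 0-dimensional manifolds*, Trans. Amer. Math. Soc. 363 (2011), 901–921. arXiv:0807.4288.

[MV] A. Maes and A. Van Daele, *Notes on compact quantum groups*, Nieuw Arch. Wisk. (4) 16 (1998), 73–112. arXiv:math/9803122.

[SS] A. Skalski and P. M. Sołtan, *Projective limits of quantum symmetry groups and the doubling construction for Hopf algebras*, arXiv:1305.4589 (2013).

[T] M. Thibault de Chanvalon, *Quantum symmetry groups of Hilbert modules equipped with orthogonal filtrations*, J. Funct. Anal. 266 (2014), 3208–3235. arXiv:1304.3718.

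[W1] S. Wang, *Free products of compact quantum groups*, Comm. Math. Phys. 167 (1995), 671–692.

[W2] S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998), 195–211.
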